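\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\GL{\operatorname{GL}}
\def\End{\operatorname{End}}
\def\rk{\operatorname{rk}}
\def\im{\operatorname{im}}
\def\df{\operatorname{def}}
\def\gm{\operatorname{gm}}
\def\Spec{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}

\title{Surface groups are stable in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that over an algebraically closed field the fundamental group of a closed orientable surface of genus at least two is stable in the normalized rank metric. That is, invertible matrices which satisfy the surface relation up to an error of small rank can be changed by small rank so that they satisfy it exactly. The size of the matrices is kept fixed and no condition is put on their Jordan forms.

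If the size is allowed to grow then an error of rank $r$ in genus $g$ can be removed by adding $\lceil r/(2g-2)\rceil$ dimensions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an algebraically closed field $k$ of any characteristic and an integer $g\ge 2$. Let $\Gamma_g$ be the fundamental group of the closed orientable surface of genus $g$. A \emph{tuple} on an $N$-dimensional vector space $V$ is an element $X=(A_1,B_1,\ldots,A_g,B_g)$ of $\GL(V)^{2g}$. Put
\[
\Phi(X)=\prod_{i=1}^g A_iB_iA_i^{-1}B_i^{-1},\qquad \df(X)=\rk(\Phi(X)-1).
\]
We call $\df(X)$ the \emph{defect} of $X$. The tuples of defect zero are the representations of $\Gamma_g$. For two operators we write $d(S,T)=\rk(S-T)$, and the distance $d(X,Y)$ between two tuples is the largest distance between corresponding entries.

The stability problem for $\Gamma_g$ in the rank metric asks whether a tuple whose defect is small compared to $N$ must be close to a representation, uniformly in $N$. Our main result says that it must.

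\begin{theorem}[see Theorem \ref{main}]\label{intro-main}
For every $\epsilon>0$ there is a $\delta>0$, depending only on $\epsilon$ and $g$, with the following property. If $X$ is a tuple on an $N$-dimensional space $V$ and $\df(X)\le\delta N$, then there is a representation $Y$ of $\Gamma_g$ on $V$ with $d(X,Y)\le \epsilon N$.
\end{theorem}

This may be restated in terms of the metric ultraproducts which define linear sofic groups \cite{AP}.

\begin{corollary}
Every homomorphism from $\Gamma_g$ to a metric ultraproduct of the groups $(\GL_{N_j}(k),d/N_j)$ lifts to $\prod_j \GL_{N_j}(k)$.
\end{corollary}

Indeed, lift the generators arbitrarily and replace the $j$-th tuple by a nearest representation.

For $0<r=\df(X)\ll N$ our proof gives $d(X,Y)=O(gN/\log\log(N/r))$. The slow decay is caused by large eigenspaces. Write $\gm(T)$ for the largest dimension of an eigenspace of $T$.

\begin{theorem}[see Theorem \ref{small}]\label{intro-small}
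If $\df(X)\le r$ and $\gm(A_i)\le\kappa$ for all $i$, then there is a representation $Y$ on $V$ with
\[
d(X,Y)\le 5\sqrt{(r+(2g+3)\kappa)N}.
\]
\end{theorem}

If $V$ may be enlarged then there is a linear bound for all tuples.

\begin{theorem}[see Theorem \ref{glue}]\label{intro-flex}
Put $s=\lceil \df(X)/(2g-2)\rceil$. There is a representation on $V\oplus k^s$ each entry of which agrees with the corresponding entry of $X$ on a subspace of $V$ of codimension at most $s$.
\end{theorem}

We do not claim that these bounds are optimal. The proofs use both that $g\ge2$ and that $k$ is algebraically closed.

The difficulty in Theorem \ref{intro-main} is to find room inside $V$ for the dimensions added in Theorem \ref{intro-flex}. Removing dimensions creates new defect, and so the exact constant $2g-2$ matters. Suppose that we divide $V$ by an $s$-dimensional subspace $W$ which has suitable invariant complements. We will see that the quotient carries a tuple of defect at most
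\[
r+(2g-4)s+\dim\bigl(W+A_1W+A_1B_1A_1^{-1}B_1^{-1}W\bigr).
\]
If $W$ is spanned by eigenvectors of $A_1$ then the last term is at most $2s$. With this bound, adding $s$ dimensions again only brings the defect back to $r$. However the Kronecker quiver with three arrows is wild, and as a result there is always a $W$ for which the last term is at most about $2s-s^2/N$. This second order gain pays for the original defect once $s^2$ exceeds $rN$.

The invariant complements exist after a small perturbation if the $A_i$ have small eigenspaces. This gives Theorem \ref{intro-small}. In general we first multiply $A_i$ by an operator which commutes with $B_i$. This leaves $\Phi$ unchanged and makes the eigenspaces small. It is not a perturbation of small rank, but we show that it can be undone after the tuple has been corrected.

\subsection*{Relation with earlier work on stability}
The normalized rank metric was studied in the context of group approximation by Arzhantseva and P\u aunescu \cite{AP}. Elek and Grabowski \cite{EG} proved that unitary or self-adjoint matrices which almost commute in this metric are close to commuting matrices. Bauer, Blachar and Greenfeld \cite{BBG} developed a general theory of rank stability for groups and algebras.

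Surface groups are not stable in the operator norm, by a result of Kazhdan \cite{Kaz}. Lazarovich, Levit and Minsky \cite{LLM} proved that they are flexibly stable in permutations. Here ``flexibly'' means that a few points may be added, a notion which goes back to Becker and Lubotzky \cite{BL}. Theorem \ref{intro-flex} is a linear counterpart of the result of \cite{LLM}, and Theorem \ref{intro-main} shows that for the rank metric no enlargement is needed. To our knowledge the problem was open for $\Gamma_g$ in both forms.

\subsection*{Relation with quasi-Hamiltonian geometry}
The map $\Phi$ is the group valued moment map of Alekseev, Malkin and Meinrenken \cite{AMM}. In \S\ref{sec-factor} we use pairs $(1+\xi\eta,(1+\eta\xi)^{-1})$. Such a pair is the multiplicative moment map of a quiver with one edge, and multiplying pairs corresponds to fusion; see Van den Bergh \cite[\S6.5--6.7]{VdB} and Crawley-Boevey and Shaw \cite{CBS}. The expression of these pairs by alternating unipotent matrices is familiar from Boalch's work on Stokes data \cite{Boa}. In these terms Theorem \ref{intro-flex} joins $V$ to $k^s$ by $2g-2$ edges. The twists in \S\ref{sec-twist} are algebraic versions of Goldman's flows \cite{Gol}. We need only matrix identities from this theory, and we verify them below.

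\subsection*{Plan of the paper}
The three operations are treated in the order in which they depend on each other: gluing in \S\ref{sec-glue}, cutting in \S\ref{sec-cut} and twisting in \S\ref{sec-twist}. Apart from standard linear algebra and algebraic geometry we quote two results. One is the commutator theorem of Shoda and Thompson (\S\ref{sec-gen}) and the other is Schofield's criterion for subrepresentations (\S\ref{sec-quiver}).

\section{Gluing}\label{sec-glue}
\subsection{Generalities}\label{sec-gen}
All vector spaces are finite dimensional over $k$, and $\Spec T$ is the set of eigenvalues of $T$. We use without comment that $d$ is a metric, that
\[
d(ST,S'T')\le d(S,S')+d(T,T'),
\]
and that $d(S^{-1},T^{-1})=d(S,T)$ for invertible $S,T$.

Put $n=2g$. To a tuple $X$ we associate the operators
\[
P_{2i-1}=A_i,\qquad P_{2i}=B_iA_i^{-1}B_i^{-1},\qquad Q_j=P_1\cdots P_j .
\]
Thus $Q_0=1$ and $Q_n=\Phi(X)$.

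By a theorem of Shoda and Thompson \cite{Sho,Tho}, every $s\times s$ matrix of determinant one over $k$ is a commutator of two elements of $\GL_s(k)$. In particular it is a value of $\Phi$.

\subsection{Unipotent factorizations}\label{sec-factor}
Let $M$ be a vector space of dimension $s\ge1$. For $\xi:M\to V$ and $\eta:V\to M$ we define operators on $V\oplus M$ by
\[
e_+(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad
e_-(\eta)=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}.
\]
They form abelian groups $E_+$ and $E_-$, which are normalized by the invertible block diagonal operators. For such an operator $D=P\oplus p$ we have
\begin{equation}\label{conj}
\begin{aligned}
e_+(\xi)\,D\,e_+(\xi)^{-1}&=e_+(\xi-P\xi p^{-1})\,D,\\
e_-(\eta)\,D\,e_-(\eta)^{-1}&=e_-(\eta-p\eta P^{-1})\,D.
\end{aligned}
\end{equation}

\begin{lemmas}\label{refl}
Let $T\in\GL(V)$ and assume $d(T,1)\le ms$. Then $T$ is a product of $m$ invertible operators of the form $1+\xi\eta$.
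\end{lemmas}
\begin{proof}
Assume $T\ne1$, put $F=\ker(T-1)$ and choose $v\notin F$. Then also $Tv\notin F$. Hence there is a linear form $f$ vanishing on $F$ with $f(v)=1$ and $f(Tv)\ne0$. The operator $S=1+(Tv-v)\otimes f$ has determinant $f(Tv)\neq 0$, and $S^{-1}T$ fixes $F+kv$ pointwise. By induction $T$ is a product of at most $d(T,1)$ invertible operators at distance one from the identity. Collect them into $m$ consecutive groups of at most $s$ factors. It remains to note that an operator of rank at most $s$ factors through $M$.
\end{proof}

\begin{propositions}\label{stokes}
Let $m\ge1$, let $T\in\GL(V)$ and assume $d(T,1)\le ms$. Then there is an $S\in\GL(M)$ such that
\[
T\oplus S\in (E_-E_+)^{m+1}.
\]
In particular $\det T\det S=1$.
\end{propositions}
\begin{proof}
If $1+\xi\eta$ is invertible then so is $1+\eta\xi$, with inverse $1-\eta(1+\xi\eta)^{-1}\xi$. Block Gaussian elimination applied to $e_+(\xi)e_-(\eta)$ gives
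\[
(1+\xi\eta)\oplus(1+\eta\xi)^{-1}
=e_-\bigl(-\eta(1+\xi\eta)^{-1}\bigr)\,e_+(\xi)\,e_-(\eta)\,e_+\bigl(-(1+\xi\eta)^{-1}\xi\bigr).
\]
By Lemma \ref{refl} it is therefore enough to show that a product of $m$ block diagonal elements of $(E_-E_+)^2$ lies in $(E_-E_+)^{m+1}$.

We use induction on $m$. Write the product of the first $m-1$ factors as $wlu$ with $w\in(E_-E_+)^{m-1}$, $l\in E_-$ and $u\in E_+$. If $D$ is the last factor then
\[
wluD=w\,l\,D\,(D^{-1}uD)\in (E_-E_+)^{m-1}E_-(E_-E_+)^2E_+=(E_-E_+)^{m+1}.\qedhere
\]
\end{proof}

\subsection{The gluing theorem}
The first part of the next result is Theorem \ref{intro-flex}. The second part will be needed when we undo a twist.

\begin{theorems}\label{glue}
Let $X=(A_i,B_i)_i$ be a tuple on $V$ with $\df(X)\le(n-2)s$, and let $c_i\in k\setminus\Spec B_i$. There is a representation $Y=(\tilde A_i,\tilde B_i)_i$ on $V\oplus M$ with the following properties.
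\begin{enumerate}
\item Each entry of $Y$ agrees with the corresponding entry of $X$ on a subspace of $V$ of codimension at most $s$.
\item $c_i\notin\Spec\tilde B_i$ for all $i$.
\end{enumerate}
\end{theorems}
\begin{proof}
Apply Proposition \ref{stokes} with $T=\Phi(X)^{-1}$ and $m=n-2$. The resulting $S$ has determinant one, so $S^{-1}$ is the value of $\Phi$ on some tuple $(a_i,b_i)_i$ on $M$. Put $p_{2i-1}=a_i$, $p_{2i}=b_ia_i^{-1}b_i^{-1}$ and $D_j=P_j\oplus p_j$. Then
\[
1\in(E_-E_+)^{n-1}D_1\cdots D_n .
\]
As the $D_j$ normalize $E_\pm$, there are $\xi_j$ and $\eta_j$ such that
\begin{equation}\label{word}
\Bigl(\prod_{j=1}^{n-1}e_-(\eta_j)\,D_j\,e_+(\xi_j)\Bigr)D_n=1 .
\end{equation}

We introduce a parameter $\tau\in k^\ast$ by replacing every $a_i$ by $\tau a_i$. Accordingly put
\[
\begin{array}{llll}
p_j(\tau)=\tau p_j,&\xi_j(\tau)=\tau\xi_j,&\eta_j(\tau)=\eta_j&\text{for $j$ odd},\\[2pt]
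p_j(\tau)=\tau^{-1} p_j,&\xi_j(\tau)=\xi_j,&\eta_j(\tau)=\tau^{-1}\eta_j&\text{for $j$ even},
\end{array}
\]
and $D_j(\tau)=P_j\oplus p_j(\tau)$. Conjugation by $1\oplus\tau$ sends $e_+(\tau\xi)$ to $e_+(\xi)$ and $e_-(\tau^{-1}\eta)$ to $e_-(\eta)$. Hence \eqref{word} remains true for the rescaled data.

Consider the linear equations
\begin{equation}\label{sylv}
\begin{aligned}
y_j-p_j(\tau)\,y_jP_j^{-1}&=\eta_j(\tau)\qquad(1\le j\le n-1),\\
x-\tau P_n\,x\,p_n^{-1}&=\xi_1(\tau)+\cdots+\xi_{n-1}(\tau)
\end{aligned}
\end{equation}
for $y_j:V\to M$ and $x:M\to V$. For all but finitely many $\tau$ they have unique solutions, and these depend rationally on $\tau$. Moreover $x$, and $y_j$ for $j$ odd, are regular at $\tau=0$. Put
\[
h_j=e_+\bigl(\xi_1(\tau)+\cdots+\xi_{j-1}(\tau)\bigr)\,e_-(y_j)\quad(j\le n-1),\qquad h_n=e_+(x).
\]
By \eqref{conj} and \eqref{sylv} the product $\prod_{j=1}^n h_jD_j(\tau)h_j^{-1}$ equals the left hand side of the rescaled identity \eqref{word}. So it is equal to $1$.

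For a second parameter $\sigma\in k^\ast$ define
\[
\tilde A_i=h_{2i-1}(A_i\oplus\tau a_i)h_{2i-1}^{-1},\qquad
\tilde B_i=h_{2i}(B_i\oplus\sigma b_i)h_{2i-1}^{-1}.
\]
Then $\tilde A_i=h_{2i-1}D_{2i-1}(\tau)h_{2i-1}^{-1}$ and $\tilde B_i\tilde A_i^{-1}\tilde B_i^{-1}=h_{2i}D_{2i}(\tau)h_{2i}^{-1}$. Thus we have obtained a representation.

Since $h_j\in E_+E_-$, each of its entries has the form
\[
u\begin{pmatrix}C&0\\ \phi&\ast\end{pmatrix}u'\qquad(u,u'\in E_+),
\]
where $C$ is the corresponding entry of $X$. As $E_+$ fixes $V$ pointwise, this operator agrees with $C$ on the kernel of $\phi:V\to M$. This proves (1).

For (2) let $j=2i-1$. From the definitions we find
\[
h_{j+1}^{-1}h_j\in E_-\,e_+(-\tau z_j)\,e_-(y_j),
\]
where $z_j=\xi_j$ if $j<n-1$ and $z_{n-1}=\xi_{n-1}+P_nxp_n^{-1}$. So the upper left block of $h_{j+1}^{-1}h_j$ is $1-\tau z_jy_j$. Now
\[
\det(\tilde B_i-c_i)=\det\bigl((B_i\oplus\sigma b_i)-c_i\,h_{j+1}^{-1}h_j\bigr)
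\]
is a polynomial in $\sigma$, and its coefficient of $\sigma^s$ is
\[
\det(b_i)\,\det(B_i-c_i+c_i\tau z_jy_j).
\]
This is a rational function of $\tau$ which is regular and non-zero at $\tau=0$. Hence (2) holds if we choose first $\tau$ and then $\sigma$ outside a finite set.
\end{proof}

\section{Cutting}\label{sec-cut}
\subsection{Generalities}
Let $X=(A_i,B_i)_i$ be a tuple on $V$ and let $W\subset V$ be a subspace of dimension $s$. Write $\pi:V\to V/W$ for the projection. Assume that for every $i$ we are given an $A_i$-invariant subspace $K_i$ which is a complement both to $W$ and to $B_i^{-1}W$. Define operators $A_i'$ and $B_i'$ on $V/W$ by
\begin{equation}\label{cutdef}
A_i'\pi v=\pi A_iv,\qquad B_i'\pi v=\pi B_iv\qquad(v\in K_i).
\end{equation}
They are invertible since $A_iK_i$ and $B_iK_i$ are complements to $W$. So they form a tuple $X'$ on $V/W$.

\begin{propositions}\label{cut}
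We have
\[
\df(X')\le\df(X)+(n-4)s+\dim(W+Q_1W+Q_2W).
\]
If $c_i\notin\Spec B_i$ and $K_i$ is also a complement to $(B_i-c_i)^{-1}W$, then $c_i\notin\Spec B_i'$.
\end{propositions}
\begin{proof}
Let $P_j'$ be the operators associated to $X'$. The identity $P_j'\pi=\pi P_j$ holds on $K_i$ for $j=2i-1$. For $j=2i$ it holds on $B_iK_i$, since for $v\in K_i$ we have
\[
B_i'(A_i')^{-1}(B_i')^{-1}\pi B_iv=B_i'\pi A_i^{-1}v=\pi B_iA_i^{-1}v .
\]
In both cases the identity holds on a complement to $W$. Hence for every $v\in V$ there is a $w\in W$ with $P_j'\pi v=\pi P_j(v+w)$. Applying this for $j=n,\ldots,1$ gives
\[
\Phi(X')\pi v\in\pi\bigl(\Phi(X)v+Q_1W+\cdots+Q_nW\bigr).
\]
Put $R=\im(\Phi(X)-1)$. Then $Q_nW\subset W+R$, and so
\[
\im(\Phi(X')-1)\subset\bigl(R+W+Q_1W+\cdots+Q_{n-1}W\bigr)/W .
\]
The spaces $Q_3W,\ldots,Q_{n-1}W$ contribute at most $(n-3)s$ to the dimension, and dividing by $W$ subtracts $s$. This is the stated bound. The last assertion follows from $(B_i'-c_i)\pi v=\pi(B_i-c_i)v$ for $v\in K_i$.
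\end{proof}

\subsection{The Kronecker quiver}\label{sec-quiver}
Consider the quiver with two vertices and three arrows from the first vertex to the second. Its Euler form is
\[
\langle(a,b),(a',b')\rangle=aa'+bb'-3ab'.
\]
For dimension vectors $\beta\le\alpha$ write $\beta\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. As this condition on a representation is closed, it is equivalent to ask it of a general one. We use the following result of Schofield \cite[Theorems 3.3 and 5.4]{Sch}; see \cite{CB} for positive characteristic.

\begin{theorems}[Schofield]\label{schofield}
Let $\beta\le\alpha$. Then $\beta\hookrightarrow\alpha$ if and only if $\langle\gamma,\alpha-\beta\rangle\ge0$ for all $\gamma\hookrightarrow\beta$.
\end{theorems}

In particular $\beta\hookrightarrow\alpha$ implies $\langle\beta,\alpha-\beta\rangle\ge0$. The next statement is a case of the criterion used by Reineke in his work on dimension expanders \cite{Rei}. We include the short deduction.

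\begin{propositions}\label{kron}
Let $\dim V=N$ and let $s,t$ be integers with $0<t\le s\le N/2$ and $s^2\ge tN$. For any $Q_1,Q_2\in\End(V)$ there is a subspace $W$ of dimension $s$ with
\[
\dim(W+Q_1W+Q_2W)\le 2s-t .
\]
\end{propositions}
\begin{proof}
The maps $1,Q_1,Q_2$ form a representation of dimension $\alpha=(N,N)$. So it suffices to prove $\beta\hookrightarrow\alpha$ for $\beta=(s,2s-t)$. Write $2s-t=cs$, so that $1\le c\le2$.

Let $\gamma=(a,b)\hookrightarrow\beta$. Then
\[
0\le\langle\gamma,\beta-\gamma\rangle=a(s-a)-(3a-b)(cs-b).
\]
If we had $b<ca$ then $(3a-b)(cs-b)>c(3-c)a(s-a)\ge a(s-a)$, which is impossible. Hence $b\ge ca$. Since $\langle(a,b),\alpha-\beta\rangle$ is increasing in $b$, we obtain
\[
\langle\gamma,\alpha-\beta\rangle\ge\frac as\langle\beta,\alpha-\beta\rangle=\frac as\,(s^2+st-t^2-tN)\ge0 .
\]
Now apply Theorem \ref{schofield}.
\end{proof}

\subsection{Invariant complements}
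\begin{lemmas}\label{krylov}
Let $A\in\GL(V)$ with $\gm(A)\le\kappa$, and let $W_1,\ldots,W_m$ be subspaces of the same dimension $s$. Then there are an $A^\flat\in\GL(V)$ with $d(A,A^\flat)\le\kappa$ and an $A^\flat$-invariant subspace $K$ which is a complement to every $W_l$.
\end{lemmas}
\begin{proof}
The operator $A$ has $\gm(A)$ invariant factors. So the right $k[A]$-module $V^\ast$ is generated by a subspace $F$ of dimension at most $\kappa$. Put
\[
\mathcal Z=\{f(A-x)^{-1}\mid f\in F,\ x\in k\setminus\Spec A\}\subset V^\ast .
\]
The resolvents $(A-x)^{-1}$ span $k[A]$: a linear form which kills all of them kills every power of $A$, as one sees by expanding at $x=\infty$. Hence $\mathcal Z$ spans $V^\ast$. Being the image of an irreducible variety, $\mathcal Z$ is therefore not contained in a finite union of proper subspaces.

It follows that we can choose $\phi_1,\ldots,\phi_s\in\mathcal Z$, one after the other, so that their restrictions to each $W_l$ are linearly independent. Then $K=\bigcap_j\ker\phi_j$ is a complement to every $W_l$.

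We have $\phi_jA\in k\phi_j+F$, and so $A(K\cap F^\perp)\subset K$. Thus $K\cap AK$ has codimension at most $\kappa$ in $K$ and in $AK$. Choose bases $(v_i)$ and $(v_i')$ of complements to $K\cap AK$ in $K$ and in $AK$. Let $S$ exchange $v_i$ with $v_i'$, and let it act as the identity on $K\cap AK$ and on a complement to $K+AK$. Then $d(S,1)\le\kappa$ and $SAK=K$. Take $A^\flat=SA$.
\end{proof}

\subsection{Tuples with small eigenspaces}
\begin{theorems}\label{small}
Let $X=(A_i,B_i)_i$ be a tuple on a space $V$ of dimension $N\ge1$. Let $r,\kappa$ be integers with $\df(X)\le r$ and $\gm(A_i)\le\kappa$ for all $i$, and put $t=r+(2g+3)\kappa$. Let $c_i\in k\setminus\Spec B_i$. Then there is a representation $Y=(\tilde A_i,\tilde B_i)_i$ on $V$ such that
\[
d(X,Y)\le5\sqrt{tN}\qquad\text{and}\qquad c_i\notin\Spec\tilde B_i\quad\text{for all $i$}.
\]
\end{theorems}
\begin{proof}
If $N\le25t$ then the bound is at least $N$, and we may take suitable scalar matrices for $Y$. So assume $N>25t$ and put $s=\lceil\sqrt{tN}\rceil$. Note that $t\ge7\kappa\ge7$ and $t\le s\le N/2$. Choose $W$ as in Proposition \ref{kron}, for the operators $Q_1,Q_2$ associated to $X$.

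Apply Lemma \ref{krylov} to $A_i$ and the three subspaces $W$, $B_i^{-1}W$ and $(B_i-c_i)^{-1}W$. We obtain subspaces $K_i$ and a tuple $X^\flat=(A_i^\flat,B_i)_i$ with
\[
\df(X^\flat)\le r+2g\kappa,\qquad d(Q_1,Q_1^\flat)\le\kappa,\qquad d(Q_2,Q_2^\flat)\le2\kappa .
\]
Let $X'$ be the tuple on $V'=V/W$ obtained from $X^\flat$ by \eqref{cutdef}. By Proposition \ref{cut} we have $c_i\notin\Spec B_i'$ and
\[
\df(X')\le(r+2g\kappa)+(n-4)s+(2s-t+3\kappa)=(n-2)s .
\]
So Theorem \ref{glue} applies to $X'$. It gives a representation $Y'$ on $V'\oplus k^s$ which satisfies the condition on the $c_i$. This space has dimension $N$.

Choose a complement $K_0$ to $W$ and an isomorphism $J:V\to V'\oplus k^s$ which agrees with $\pi$ on $K_0$. Put $Y=J^{-1}Y'J$. Let $C$ be $A_i^\flat$ or $B_i$, and let $C'$ and $C''$ be the corresponding entries of $X'$ and $Y'$. These agree on a subspace $U\subset V'$ of codimension at most $s$. For
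\[
v\in K_0\cap C^{-1}K_0\cap K_i\cap\pi^{-1}U
\]
we have $C''Jv=C'\pi v=\pi Cv=JCv$. Hence $d(X^\flat,Y)\le4s$. Since $1\le\kappa\le\sqrt{tN}/7$ we conclude that
\[
d(X,Y)\le\kappa+4s\le5\sqrt{tN}.\qedhere
\]
\end{proof}

\section{Twisting}\label{sec-twist}
\subsection{Generalities}
Suppose that $Z$ commutes with $B$ and that $c\notin\Spec Z$. Then the pairs $(A,B)$ and $(A(Z-c),B)$ have the same commutator. We call the second pair a \emph{twist} of the first.

\begin{lemmas}\label{pencil}
Let $A\in\GL(V)$ and $Z\in\End(V)$. Then $\gm(A(Z-c))\le\gm(Z)$ for all but finitely many $c\in k$.
\end{lemmas}
\begin{proof}
Consider the closed set
\[
\bigl\{[w:c:\lambda]\in\mathbb P^2\bigm|\dim\ker(wZ-c-\lambda A^{-1})>\gm(Z)\bigr\}.
\]
It does not meet the line $\lambda=0$, and so it is finite. For $w=1$ the kernel in question is the $\lambda$-eigenspace of $A(Z-c)$.
\end{proof}

\subsection{Twists which can be undone}
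We need an operator $Z$ with small eigenspaces which commutes with $B$ and which can follow a perturbation of $B$.

Let $B\in\GL(V)$ and $\dim V=N$. The \emph{type} $\alpha$ of a Jordan block consists of its eigenvalue $\lambda_\alpha$ and its size $\ell_\alpha$. Let $m_\alpha$ be the number of blocks of $B$ of type $\alpha$. For an integer $u\ge1$ we call $\alpha$ \emph{$u$-frequent} if
\[
\ell_\alpha\le u\qquad\text{and}\qquad m_\alpha>N/u^2 .
\]
There are fewer than $u^2$ such types. Put
\[
\mu_u(B)=\sum_{\alpha\ u\text{-frequent}}\ell_\alpha m_\alpha .
\]
If $v\le u$ then a $v$-frequent type is $u$-frequent. Thus $0\le\mu_v(B)\le\mu_u(B)\le N$.

\begin{propositions}\label{undo}
Let $1\le v\le u\le N$ be integers. There is a $Z\in\End(V)$ which commutes with $B$, satisfies $\gm(Z)\le2N/u$, and has the following property. If $B'\in\GL(V)$, $d(B,B')\le\rho$ and $c\notin\Spec Z\cup\Spec B'$, then there is a $Z'$ commuting with $B'$ such that $c\notin\Spec Z'$ and
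\[
d(Z,Z')\le\rho+6\rho v^4+\mu_u(B)-\mu_v(B).
\]
\end{propositions}
\begin{proof}
In this proof $\alpha$ runs through the $u$-frequent types. Write
\[
V=V_0\oplus\bigoplus_\alpha J_\alpha\otimes M_\alpha .
\]
Here $B$ acts on $J_\alpha\otimes M_\alpha$ through a Jordan block of type $\alpha$ on the first factor, $\dim M_\alpha=m_\alpha$, and $V_0$ is the sum of the remaining blocks. For a given eigenvalue, $V_0$ contains at most $N/u$ blocks of size greater than $u$ and at most $u\cdot N/u^2$ other blocks. So the eigenspaces of $B$ on $V_0$ have dimension at most $2N/u$.

Choose diagonal operators $H_\alpha$ on $M_\alpha$ such that the diagonal entries of all the $\lambda_\alpha+H_\alpha$ are pairwise distinct and lie outside $\Spec B$. Put
\[
H=0\oplus\bigoplus_\alpha 1\otimes H_\alpha,\qquad Z=B+H .
\]
Then $Z$ commutes with $B$ and $\gm(Z)\le\max(1,2N/u)=2N/u$.

Now let $B'$ and $c$ be given, and put $E=B'-B$. For each $\alpha$ the projection of $\im E$ to $J_\alpha\otimes M_\alpha$ lies in $J_\alpha\otimes I_\alpha$ for a subspace $I_\alpha\subset M_\alpha$ of dimension at most $\rho\ell_\alpha$. Likewise $E$ vanishes on $J_\alpha\otimes L_\alpha$ for a subspace $L_\alpha\subset M_\alpha$ of codimension at most $\rho\ell_\alpha$. Let $M_\alpha''$ be a complement to $I_\alpha\cap L_\alpha$ in $L_\alpha$, and let $M_\alpha'$ be a complement to $M_\alpha''$ in $M_\alpha$ which contains $I_\alpha$. Then $\dim M'_\alpha\le2\rho\ell_\alpha$. Put
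\[
V'=V_0\oplus\bigoplus_\alpha J_\alpha\otimes M_\alpha',\qquad V''=\bigoplus_\alpha J_\alpha\otimes M_\alpha'' .
\]
We have $V=V'\oplus V''$, $\im E\subset V'$ and $EV''=0$. So both summands are invariant under $B'$, and $B'=B$ on $V''$.

Let $e_\alpha$ be the projection of $M_\alpha$ onto $M_\alpha''$ along $M_\alpha'$. Then $d(e_\alpha H_\alpha e_\alpha,H_\alpha)\le2\dim M_\alpha'$. Since $c\notin\Spec Z$, the operator $\lambda_\alpha+H_\alpha-c$ is invertible. Hence its compression to $M_\alpha''$ has a kernel of dimension at most $\dim M'_\alpha$, and can be made invertible by a change of at most this rank. We obtain an operator $H_\alpha'$ which vanishes on $M_\alpha'$, preserves $M_\alpha''$, makes $\lambda_\alpha+H_\alpha'-c$ invertible on $M_\alpha''$, and satisfies
\[
d(H_\alpha,H_\alpha')\le3\dim M_\alpha'\le6\rho\ell_\alpha .
\]

Put $H'=0\oplus\bigoplus_\alpha1\otimes H_\alpha'$ and $Z'=B'+H'$. On $V'$ we have $Z'=B'$, and on $V''$ we have $Z'=B+H'$. It follows that $Z'$ commutes with $B'$ and that $c\notin\Spec Z'$. Finally
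\[
d(Z,Z')\le\rho+\sum_\alpha\ell_\alpha\min(m_\alpha,6\rho\ell_\alpha).
\]
The $v$-frequent types contribute at most $v^2\cdot6\rho v^2$ to this sum. The other types contribute at most $\mu_u(B)-\mu_v(B)$.
\end{proof}

\subsection{General tuples}
We can now prove a quantitative form of Theorem \ref{intro-main}.

\begin{theorems}\label{main}
Let $q\ge2$ be an integer. Let $X$ be a tuple on a space $V$ of dimension $N$ with
\[
\df(X)\le N/q^{10^q}.
\]
Then there is a representation $Y$ of $\Gamma_g$ on $V$ with $d(X,Y)\le81gN/q$.
\end{theorems}
\begin{proof}
We may assume $\df(X)\ge1$. Put $u_j=q^{10^j}$ for $0\le j\le q$, so that $u_q\le N$. Since
\[
\sum_{j=0}^{q-1}\sum_{i=1}^g\bigl(\mu_{u_{j+1}}(B_i)-\mu_{u_j}(B_i)\bigr)\le gN,
\]
there is a $j$ such that, with $v=u_j$ and $u=u_{j+1}=v^{10}$,
\begin{equation}\label{gap}
\mu_u(B_i)-\mu_v(B_i)\le gN/q\qquad\text{for all $i$}.
\end{equation}

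Let $Z_i$ be the operator given by Proposition \ref{undo} for $B_i$, $u$ and $v$. By Lemma \ref{pencil} we may choose $c_i\notin\Spec Z_i\cup\Spec B_i$ such that $\hat A_i=A_i(Z_i-c_i)$ satisfies $\gm(\hat A_i)\le2N/u$. The twisted tuple $\hat X=(\hat A_i,B_i)_i$ has the same defect as $X$, and this is at most $N/u$.

Apply Theorem \ref{small} to $\hat X$ with $r=\df(X)$ and $\kappa=\lfloor2N/u\rfloor$. Here
\[
t\le(4g+7)N/u\le4g^2N/u .
\]
We obtain a representation $(\tilde A_i,\tilde B_i)_i$ on $V$ with $c_i\notin\Spec\tilde B_i$, whose distance to $\hat X$ is at most
\[
\rho=10gN/v^5 .
\]

Let $Z_i'$ be the operator which Proposition \ref{undo} associates to $\tilde B_i$ and $c_i$, and put
\[
Y=\bigl(\tilde A_i(Z_i'-c_i)^{-1},\ \tilde B_i\bigr)_i .
\]
Since $Z_i'$ commutes with $\tilde B_i$, this is again a representation. We compare it with $X$ using $A_i=\hat A_i(Z_i-c_i)^{-1}$ and \eqref{gap}. As $v\ge q$ we find
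\[
d(X,Y)\le\rho+\max_i d(Z_i,Z_i')\le2\rho+6\rho v^4+\frac{gN}q\le\frac{80gN}v+\frac{gN}q\le\frac{81gN}q .\qedhere
\]
\end{proof}

\end{document}
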